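\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title{Convergence rates and limit cycles of alternating regret matching$^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}
Regret matching$^+$ with alternating updates, which is the algorithm CFR$^+$ applied to a matrix game, is considered. The duality gap of its averaged strategies is known to be $\cO(T^{-1/2})$, while much faster decay is usually observed. It is proved that the known bound is sharp. In a fixed $5\times4$ game, from the standard start, the gap has the exact order $T^{-1/2}$ for all polynomial averaging weights, and the iterates approach a limit cycle instead of the unique equilibrium. For $2\times2$ games with a completely mixed non-uniform equilibrium, the exact rate is found for all solutions with unbounded regret vectors. Its exponent depends on the equilibrium and lies between $5/7$ and $9/11$. The proofs treat the algorithm as an asymptotically Hamiltonian system.
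\end{quote}

\section{Introduction}

Regret matching~\cite{HM} is the basic element of counterfactual regret minimization~\cite{CFR}, the standard approach to large two-player zero-sum games. The variant CFR$^+$, proposed in~\cite{Tam}, discards negative regrets, updates the players in turn and averages the strategies with growing weights. It was used in~\cite{Science} to solve heads-up limit Texas hold'em. The estimate $\cO(T^{-1/2})$ for the duality gap after $T$ iterations was obtained in~\cite{TBJB}, and its proof for alternating updates was completed in~\cite{BMS}. In computations the gap usually decreases much faster. It is a long-standing question whether CFR$^+$ has a better rate than the proved one.

Several papers deal with this question. In~\cite{GCK} it was shown that alternation improves the error estimate, but the order remained the same. A $2\times2$ game in which the computed gap behaves like $T^{-0.74}$ was found in~\cite{FKS}. A $3\times3$ game in which regret matching$^+$ and its predictive version show the rate $T^{-1/2}$ in experiments was presented in~\cite{FGKLL}. Numerical evidence that the non-averaged iterates may fail to converge, even with alternation, was given in~\cite{Cai}. Faster rates were proved for modified algorithms~\cite{FGKLL,ZAS}. For alternating regret matching$^+$ itself, the lower bounds known to me are numerical, and I know of no proof of non-convergence or of an exact exponent in a game with a mixed equilibrium.

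The present paper answers the question in the negative. The exponent $1/2$ is attained in a fixed game, in which the iterates do not converge (Theorem~\ref{Th2}). In $2\times2$ games alternation does give a better exponent, and this exponent is calculated (Theorem~\ref{Th1}). For the game of~\cite{FKS} it is $313/411\approx0.76$.

The main idea is taken from the work of Sultanov~\cite{Sul} on planar Hamiltonian systems with decaying perturbations. There the energy, corrected by oscillating terms, serves as a new dependent variable. The first non-zero averaged term of its derivative then determines the rate of approach to the equilibrium and the limit cycles. In our case time is discrete, the decaying parameter is produced by the solution itself, and the limit cycle requires two degrees of freedom. The Hamiltonian structure of alternating updates with a constant step, and the related modified energy, were used in~\cite{BGP,WTP}. The monotonicity properties at the beginning of Lemma~\ref{L1} are known in essence~\cite{BMS,Ana}.

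The algorithm is described in section~\ref{s2}, and the corrected energy is constructed in section~\ref{s3}. Section~\ref{s4} concerns the approach to the equilibrium in the case of one degree of freedom. A limit cycle is constructed in section~\ref{s5}. The two theorems are derived in section~\ref{s6}, and the last section lists what remains open.

\section{Problem statement}\label{s2}

Let $A$ be a real matrix. The row player chooses a probability vector $x$, the column player chooses a probability vector $y$, and the former receives $v(x,y)=x^\top Ay$ from the latter. Alternating regret matching$^+$ is the system
\begin{gather}\label{RM}
\begin{aligned}
R_{t+1}&=[R_t+r_t]^+, & r_t&=Ay_t-v(x_t,y_t)\one, & x_t&=R_t/|R_t|_1,\\
S_{t+1}&=[S_t+s_t]^+, & s_t&=v(x_{t+1},y_t)\one-A^\top x_{t+1}, & y_t&=S_t/|S_t|_1
\end{aligned}
\end{gather}
for non-negative regret vectors $R_t,S_t$. Here $\one=(1,\dots,1)^\top$, $[\,\cdot\,]^+$ is the componentwise positive part, and $|\cdot|_1$ is the sum of the components. A zero regret vector corresponds to the uniform strategy. The \emph{standard start} is $R_0=0$, $S_0=0$. The output and its error are
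\begin{gather*}
(\bar x_T,\bar y_T)=\frac{\sum_{t=1}^Tt^k(x_t,y_t)}{\sum_{t=1}^Tt^k},\qquad
\gap(x,y)=\max_i(Ay)_i-\min_j(A^\top x)_j,
\end{gather*}
where $k\geq0$ is fixed. CFR$^+$ corresponds to $k=1$. A shift of the index in the weights changes the output by $\cO(1/T)$ and does not affect the results. The strategies do not change if $A$ and the initial regrets are multiplied by a positive number, or if a constant is added to all entries of $A$.

The problem is to find the order of $\gap(\bar x_T,\bar y_T)$ as $T\to\infty$ in a fixed game, and to decide whether $(x_t,y_t)$ converges.

Below, $|\cdot|$ is the Euclidean norm and $\Delta f=f_{t+1}-f_t$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants, and $f\sim g$ means that $f/g\to1$. Constants may depend on the game, on the initial data and on $k$, unless stated otherwise.

\section{Change of variables}\label{s3}

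In sections~\ref{s3}--\ref{s5} the matrix $A$ is of size $m\times m$, and the game has a unique equilibrium $(x^*,y^*)$, all of whose components are positive. After subtracting the value of the game, we have $Ay^*=0$ and $A^\top x^*=0$. By uniqueness, both kernels are one-dimensional. Hence there are orthonormal bases $\{e_j\}$ of $(x^*)^\perp$ and $\{f_j\}$ of $(y^*)^\perp$ such that
\begin{gather}\label{SVD}
|x^*||y^*|A=\sum_{j=1}^{m-1}\omega_je_jf_j^\top,\qquad \omega_j>0.
\end{gather}
Put $\Omega=\operatorname{diag}(\omega_j)$. For $R\neq0$ define
\begin{gather*}
\lambda=|x^*||R|,\quad X_j=\frac{R\cdot e_j}{|R|},\quad \xi_j=\frac{x\cdot e_j}{|x^*|},\quad
\phi=\frac{|x|}{|x^*|},\quad \ell_j=-|x^*|\,\one\cdot e_j .
\end{gather*}
The same formulas with $S,y,y^*,f_j$ define $\mu,Y,\eta,\psi,\ell'$. Expanding $R$ and $\one$ in the basis $x^*/|x^*|,e_1,\dots,e_{m-1}$, we get
\begin{gather*}
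R\cdot x^*=\lambda\sqrt{1-|X|^2},\quad \phi=\frac1{\sqrt{1-|X|^2}-\ell\cdot X},\quad \xi=\phi X,\quad |\ell|^2=m|x^*|^2-1,
\end{gather*}
and similarly for the column player. Moreover, $v=\xi\cdot\Omega\eta$. Put $Z=(X,Y)$, $h=1/\lambda$ and $\varkappa=\lambda/\mu$. Since $x^*\cdot Ay=0$ and $x^*>0$, we have $\max_i(Ay)_i\asymp|Ay|$. Therefore
\begin{gather}\label{gap}
\gap(x,y)\asymp|\xi|+|\eta|\asymp|x-x^*|+|y-y^*|\asymp|Z|.
\end{gather}

Let $\delta_t=R_{t+1}-R_t-r_t\geq0$ and $\delta'_t=S_{t+1}-S_t-s_t\geq0$ be the truncations, and let $d_t=|\delta_t|+|\delta'_t|$. A step with $d_t=0$ is called \emph{free}. At a free step,
\begin{gather}\label{step}
\Delta(\lambda X)=\Omega\eta_t+\ell\,v(x_t,y_t),\qquad \Delta(\mu Y)=-\Omega\xi_{t+1}-\ell'v(x_{t+1},y_t),
\end{gather}
while $\Delta(\lambda^2)=|x^*|^2|r_t|^2$ and $\Delta(\mu^2)=|y^*|^2|s_t|^2$. The variables
\begin{gather*}
z=\lambda\big(X+\ell\sqrt{1-|X|^2}\big),\qquad z'=\mu\big(Y+\ell'\sqrt{1-|Y|^2}\big)
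\end{gather*}
then satisfy
\begin{gather}\label{dz}
\Delta z=\Omega\eta_t,\qquad \Delta z'=-\Omega\xi_{t+1}.
\end{gather}

For small $h$, a free step approximates the shift by time $h$ along the \emph{limiting system} $\dot Z=F(Z,\varkappa)$:
\begin{gather}\label{lim}
\dot X=\Omega\eta+\ell v,\qquad \dot Y=-\varkappa(\Omega\xi+\ell'v),\qquad\varkappa={\rm const}.
\end{gather}
The dot denotes the derivative with respect to a continuous time $\tau$. In the coordinates $(z/\lambda,z'/\mu)$ the velocity of each component depends only on the other one, so this flow preserves volume. The derivatives of $\sqrt{1-|X|^2}$ and $\sqrt{1-|Y|^2}$ are $-v$ and $\varkappa v$. Hence
\begin{gather*}
E=1-\sqrt{1-|X|^2}+\varkappa^{-1}\big(1-\sqrt{1-|Y|^2}\big)
\end{gather*}
is a first integral. Define the corrected energy
\begin{gather*}
\cH=\lambda E+\frac v2=\lambda+\mu-R\cdot x^*-S\cdot y^*+\frac v2
\end{gather*}
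and the following functions of $(Z,\varkappa)$:
\begin{gather*}
b=\frac{|\Omega\eta+\ell v|^2+v^2}2,\qquad b'=\varkappa\,\frac{|\Omega\xi+\ell'v|^2+v^2}2,\qquad W=(1-\phi)b+(1-\psi)b'.
\end{gather*}

\begin{Lem}\label{L1}
Let $R_0\neq0$ and $S_0\neq0$. Then $\lambda_t$ and $\mu_t$ do not decrease, $\lambda_t\asymp\mu_t$, and
\begin{gather}\label{sq}
|\xi_{t+1}|^2+|\eta_t|^2\leq C\Delta(\lambda^2+\mu^2).
\end{gather}
At a free step,
\begin{align}
\label{dH}\Delta\cH&=(1-\phi_{t+1})\Delta\lambda+(1-\psi_{t+1})\Delta\mu+\frac{\phi_{t+1}(\Delta\lambda)^2}{2\lambda_{t+1}}+\frac{\psi_{t+1}(\Delta\mu)^2}{2\mu_{t+1}},\\
\label{dv}\Delta v&=\big(2+\cO(|Z_t|)\big)\Delta\lambda-\big(2+\cO(|Z_t|)\big)\Delta\mu.
\end{align}
At any step with large $\lambda_t$, we have $\Delta\lambda=\cO(h)$, $\Delta\mu=\cO(h)$ and
\begin{gather}\label{tr}
\Delta Z=hF+\cO(h^2+hd_t),\qquad \Delta\cH\leq hW-c\,d_t+Ch^2,\quad c>0.
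\end{gather}
\end{Lem}

\begin{proof}
Since $R_t\cdot r_t=0$ and $R_{t+1}\cdot\delta_t=0$, we have
\begin{gather*}
\Delta|R|^2=|\Delta R|^2+2R_t\cdot\delta_t,\qquad R_{t+1}\cdot r_t=\Delta|R|^2-R_t\cdot\delta_t.
\end{gather*}
Thus $\lambda_t$ does not decrease. Put $a_t=x_{t+1}\cdot r_t$ and $a'_t=y_{t+1}\cdot s_t$. Then
\begin{gather}\label{a}
a_t=\phi_{t+1}\frac{\Delta(\lambda^2)}{\lambda_{t+1}}-\frac{R_t\cdot\delta_t}{|R_{t+1}|_1},
\end{gather}
and the subtracted term is at most one half of the first term. Hence $a_t\asymp\Delta\lambda$. In the same way, $a'_t\asymp\Delta\mu\geq0$. On the other hand,
\begin{gather*}
a_t=v(x_{t+1},y_t)-v(x_t,y_t),\qquad a'_t=v(x_{t+1},y_t)-v(x_{t+1},y_{t+1}),
\end{gather*}
so $a_t-a'_t=\Delta v$. As $v$ is bounded, summation gives $\lambda_t\asymp\mu_t$. Estimate \eqref{sq} follows from \eqref{gap} and
\begin{gather*}
|\Delta R|+|\Delta S|\geq\max_ir_{t,i}+\max_js_{t,j}=\gap(x_{t+1},y_t)+a_t.
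\end{gather*}

Next, $\Delta(R\cdot x^*+S\cdot y^*)=a_t+\delta_t\cdot x^*+\delta'_t\cdot y^*$. Therefore
\begin{gather}\label{dH0}
\Delta\cH=\Delta\lambda+\Delta\mu-\frac{a_t+a'_t}2-\delta_t\cdot x^*-\delta'_t\cdot y^*.
\end{gather}
At a free step, \eqref{a} reads $a_t=\phi_{t+1}(2-\Delta\lambda/\lambda_{t+1})\Delta\lambda$. This gives \eqref{dH} and \eqref{dv}.

Finally, $\delta_{t,i}>0$ is possible only if $R_{t,i}<|r_{t,i}|\leq C$. So $R_t\cdot\delta_t=\cO(d_t)$. For large $\lambda_t$ it follows that
\begin{gather*}
\Delta\lambda=hb+\cO(h^2+hd_t),\qquad a_t=2\phi_t\Delta\lambda+\cO(h^2+hd_t),
\end{gather*}
and similarly for $\Delta\mu$ and $a'_t$, with $b'$ and $\psi_t$. Truncation changes \eqref{step} by $\cO(d_t)$. Now \eqref{tr} follows from \eqref{step}, \eqref{dH0} and the positivity of $x^*,y^*$.
\end{proof}

Near $Z=0$, a free step is an analytic map of the variables $(Z,\varkappa,h)$, including $h=0$. For this map,
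\begin{gather}\label{free}
\begin{aligned}
\Delta Z&=hF+\cO(h^2), & \Delta\cH&=hW+\cO(h^2),\\
\Delta\lambda&=hb+\cO(h^2), & \Delta\mu&=hb'+\cO(h^2).
\end{aligned}
\end{gather}

The next lemma relates the output of the algorithm to the growth of the regrets. Note that $\xi$ and $\eta$ are linear functions of $x$ and $y$.

\begin{Lem}\label{L2}
Suppose that all but finitely many steps are free, $\lambda_t\sim C_1t^\gamma$ and $\mu_t\sim C_2t^\gamma$ with $C_1,C_2>0$ and $0<\gamma<1$. Put $\eps=\limsup|Z_t|$. Then, as $T\to\infty$,
\begin{align*}
\frac{T\,\Omega\eta(\bar y_T)}{(k+1)\lambda_T}&=X_T+\frac{\gamma\,\ell}{k+\gamma}+\cO(\eps^2)+o(1),\\
-\frac{T\,\Omega\xi(\bar x_T)}{(k+1)\mu_T}&=Y_T+\frac{\gamma\,\ell'}{k+\gamma}+\cO(\eps^2)+o(1),
\end{align*}
where the constants in $\cO(\eps^2)$ depend only on $x^*$ and $y^*$.
\end{Lem}

\begin{proof}
By \eqref{dz} and summation by parts,
\begin{gather*}
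\sum_{t=1}^Tt^k\Omega\eta_t=T^kz_{T+1}-\sum_{t=2}^T\big(t^k-(t-1)^k\big)z_t+\cO(1).
\end{gather*}
We have $z_{T+1}=\lambda_T(\ell+X_T+\cO(\eps^2)+o(1))$ and $z_t=\lambda_t(\ell+\xi_t+\cO(|X_t|^2))$. Also,
\begin{gather*}
\sum_{t=2}^T\big(t^k-(t-1)^k\big)\lambda_t=\Big(\frac k{k+\gamma}+o(1)\Big)T^k\lambda_T.
\end{gather*}
By \eqref{dz}, the partial sums of $\xi_t$ are $\cO(t^\gamma)$. Another summation by parts shows that the terms with $\xi_t$ contribute $o(T^{k+\gamma})$. Division by $T^k\lambda_T$ gives the first formula. The second one is obtained in the same way.
\end{proof}

\section{Stability of the equilibrium}\label{s4}

In this section $m=2$, so $X,Y,\ell,\ell'$ and $\Omega=\omega$ are scalars. Put
\begin{gather*}
L=\ell^2+\ell'^2=(x_1^*-x_2^*)^2+(y_1^*-y_2^*)^2.
\end{gather*}
With $X=\sin\alpha$ and $Y=\sin\beta$, system \eqref{lim} becomes
\begin{gather*}
\dot\alpha=\omega\phi\psi\sin\beta,\qquad\dot\beta=-\varkappa\omega\phi\psi\sin\alpha,
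\end{gather*}
where $\phi(\alpha)=(\cos\alpha-\ell\sin\alpha)^{-1}$ and $\psi(\beta)=(\cos\beta-\ell'\sin\beta)^{-1}$. Here $b=\dot\alpha^2/2$ and $b'=\dot\beta^2/(2\varkappa)$. The pairs of strategies fill a closed rectangle $\Pi\subset(-\pi/2,\pi/2)^2$, on which $\phi\asymp\psi\asymp1$.

A periodic orbit in $\Pi$ is a level line of $E$. It has the form $\beta=\pm\beta(\alpha)$, $|\alpha|\leq\alpha_0$, with an even function $\beta(\alpha)\geq0$. Consequently,
\begin{gather}\label{loop}
\oint(1-\phi)b\,d\tau=-\frac\omega2\int_{-\alpha_0}^{\alpha_0}\big(\phi^2(\alpha)-\phi(\alpha)\big)\big(\psi(\beta)+\psi(-\beta)\big)\sin\beta\,d\alpha,
\end{gather}
where $\beta=\beta(\alpha)$. For $\alpha\neq0$, the mean of $\phi(\alpha)$ and $\phi(-\alpha)$ is at least $1/\cos\alpha>1$. By convexity, the even part of $\phi^2-\phi$ is then positive, so \eqref{loop} is negative. The same holds for the column player. Thus
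\begin{gather}\label{neg}
\oint W\,d\tau<0\quad\text{on every non-constant periodic orbit in }\Pi.
\end{gather}

\begin{Lem}\label{L3}
Let $R_0\neq0$ and $S_0\neq0$. Then $Z_t\to0$, and all but finitely many steps are free. If $\lambda_t$ is bounded, then $\sum|Z_t|^2<\infty$.
\end{Lem}

\begin{proof}
If $\lambda_t$ is bounded, then $\sum|Z_t|^2<\infty$ by \eqref{sq}.

Let $\lambda_t\to\infty$. By Lemma~\ref{L1}, $\varkappa_t$ stays in a compact subset of $(0,\infty)$. In $\Pi$ we have $\beta\dot\alpha-\alpha\dot\beta\geq c(\alpha^2+\beta^2)$, and $E$ increases along rays. Hence there is $P>0$ such that a non-constant solution of \eqref{lim} that stays in $\Pi$ for $0\leq\tau\leq P$ is periodic, with period less than $P$.

Fix $\eps>0$. We claim that for every large $t$ with $\cH_t\geq\eps\lambda_t$ there is $t'\in(t,t+P\lambda_t]$ such that $\cH_{t'}\leq\cH_t$. Suppose that this fails along a sequence $t\to\infty$. Summing the inequality in \eqref{tr} over $[t,t+P\lambda_t]$, we see that the sum of the truncations $d_j$ over this interval is bounded. The changes of $\lambda$ and $\mu$ over it are also bounded. By the first formula in \eqref{tr}, a subsequence of the polygonal lines $\tau\mapsto Z_{t+\tau\lambda_t}$ converges uniformly on $[0,P]$ to a solution of \eqref{lim} in $\Pi$ with $E\geq\eps$. This solution is periodic. Summing the inequality in \eqref{tr} over one period gives $\limsup(\cH_{t'}-\cH_t)\leq\oint W\,d\tau$ for the corresponding times $t'$. By \eqref{neg}, this is a contradiction.

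On any interval $[t,t+P\lambda_t]$ the function $\cH$ increases by at most a constant. Starting from a large time $t_\eps$, pass from $t$ to $t+1$ if $\cH_t<\eps\lambda_t$, and from $t$ to $t'$ otherwise. Induction gives $\cH_t\leq\max\{\cH_{t_\eps},\eps\lambda_t\}+C$ for all $t\geq t_\eps$. As $\eps$ is arbitrary, $E_t\to0$, that is, $Z_t\to0$.

In both cases the components of $R_t$ and $S_t$ are eventually bounded away from zero, while $r_t,s_t\to0$. So truncation stops.
\end{proof}

\begin{Lem}\label{L4}
Let $Z_0\neq0$ and $\lambda_0\mu_0>\omega^2/3$. Then
\begin{gather*}
\lambda_t\sim\mu_t\sim Ct^\gamma,\qquad|Z_t|\asymp t^{\gamma-1/2},\qquad\gamma=\frac2{7+2L},\quad C>0.
\end{gather*}
\end{Lem}

\begin{proof}
If $Z_{t+1}=0$, then $s_t=0$, so $y_t=y^*$, $r_t=0$ and $Z_t=0$. Hence $Z_t\neq0$ for all $t$. By Lemma~\ref{L3}, we may assume that $Z_t$ is small and that all steps are free. The pair $(h,\varkappa)$ stays in a compact subset $\mathcal K$ of $\{h\geq0,\ \varkappa>0,\ h^2\varkappa\omega^2<3\}$. The quantities $\Delta Z/h$, $\Delta\lambda/h$, $\Delta\mu/h$ and $\Delta\cH/h$ are analytic in $(Z,h,\varkappa)$. They vanish at $Z=0$ to the orders $1$, $2$, $2$ and, by \eqref{dH}, $3$.

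We first remove the cubic terms of $\Delta\cH$. The linear part of the step is
\begin{gather*}
M:\quad X_+=X+h\omega Y,\qquad Y_+=Y-h\varkappa\omega X_+.
\end{gather*}
For $h>0$ its eigenvalues are $e^{\pm i\varphi}$, where $2\cos\varphi=2-h^2\varkappa\omega^2$, so $0<\varphi<2\pi/3$. On cubic forms, the operator $g\mapsto(g\circ M-g)/h$ has the eigenvalues $(e^{ij\varphi}-1)/h$, $j=\pm1,\pm3$. At $h=0$ they become $ij\omega\sqrt\varkappa$. Thus the operator is invertible on $\mathcal K$. The changes of $h$ and $\varkappa$ in one step are $\cO(h^2|Z|^2)$. Therefore there is a cubic form $g_3(Z;h,\varkappa)$ with analytic coefficients such that
\begin{gather}\label{quart}
\Delta(\cH+g_3)=h\big(W_4(Z;h,\varkappa)+\cO(|Z|^5)\big),
\end{gather}
where $W_4$ is a quartic form. Moreover,
\begin{gather*}
\cH+g_3=\frac\lambda2\big(X^2+\varkappa^{-1}Y^2+h\omega XY+\cO(|Z|^3)\big)\asymp\lambda|Z|^2.
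\end{gather*}

Suppose that $\lambda_t$ is bounded. Then $\Delta\log(\cH+g_3)=\cO(|Z_t|^2)$ is summable by Lemma~\ref{L3}, which contradicts $Z_t\to0$. Thus $\lambda_t\to\infty$. Summation of \eqref{dv} gives
\begin{gather}\label{ratio}
|\lambda_t-\mu_t|\leq C+C\sum_{j<t}|Z_j|\,(\lambda_{j+1}-\lambda_j+\mu_{j+1}-\mu_j).
\end{gather}
Hence $\varkappa_t\to1$, and $\varrho_t=|Z_t|+h_t+|\varkappa_t-1|\to0$.

Now we average the quartic terms. For $\varkappa=1$ the linear part of \eqref{lim} is a rotation. Let $K$ be the mean of $W_4(Z;0,1)$ over the unit circle. Choose a quartic form $g_4$ whose derivative along the rotation is $K|Z|^4-W_4(Z;0,1)$. Put
\begin{gather*}
\cE=\cH+g_3+g_4,\qquad\Lambda=\lambda-\omega XY/4.
\end{gather*}
Then $\cE=\lambda|Z|^2(1/2+\cO(\varrho))$. Since $b=\omega^2Y^2/2+\cO(|Z|^3)$, we obtain
\begin{gather}\label{EL}
\Delta\cE=h|Z|^4\big(K+\cO(\varrho)\big),\qquad\Delta\Lambda=h|Z|^2\Big(\frac{\omega^2}4+\cO(\varrho)\Big).
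\end{gather}

To find $K$, divide \eqref{quart} by $h$ and set $h=0$, $\varkappa=1$. This yields $W+\dot g_3+\dot g_4=K|Z|^4+\cO(|Z|^5)$ along \eqref{lim}. On the periodic orbit $E=\eps^2/2$ it follows that $\oint W\,d\tau=2\pi K\eps^4/\omega+\cO(\eps^5)$. On the other hand, the even part of $\phi^2-\phi$ is $(2\ell^2+1/2)\alpha^2+\cO(\alpha^4)$. So \eqref{loop} equals
\begin{gather*}
-\omega\Big(2\ell^2+\frac12\Big)\int_{-\eps}^\eps\alpha^2\sqrt{\eps^2-\alpha^2}\,d\alpha+o(\eps^4)=-\frac{\pi\omega}8\Big(2\ell^2+\frac12\Big)\eps^4+o(\eps^4).
\end{gather*}
Adding the term of the column player, we get $K=-\omega^2(2L+1)/16$. Hence \eqref{EL} implies
\begin{gather}\label{main}
\Delta\log\cE=-\Big(L+\frac12+\cO(\varrho)\Big)\Delta\log\Lambda,\qquad\Delta\log\Lambda>0,
\end{gather}
for large $t$.

In particular, $\cE$ is bounded, so $|Z_t|=\cO(\lambda_t^{-1/2})$. By \eqref{ratio}, $\varrho_t=\cO(\lambda_t^{-1/2})$. The error in \eqref{main} is therefore summable, and $\cE\Lambda^{L+1/2}$ has a positive limit. Thus $|Z|^2\sim C\Lambda^{-L-3/2}$, and \eqref{EL} gives $\Delta\Lambda\sim C'\Lambda^{-L-5/2}$. It follows that $\Lambda^{L+7/2}\sim C''t$. This proves the lemma, because $\gamma(L+3/2)=1-2\gamma$.
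\end{proof}

\section{Limit cycles}\label{s5}

With two degrees of freedom, the second harmonic of one mode excites the other mode, and the sign in \eqref{neg} can change. We first show that a periodic orbit with zero averaged drift is approached by a solution of the discrete system. No assumption on the stability of this orbit is needed. Angle brackets denote the time average over a periodic orbit.

\begin{Lem}\label{L5}
Consider a smooth map, defined for $w$ in an open subset of $\mathbb R^5$ and for small $|h|$, of the form
\begin{gather*}
w_+=w+hF(w)+\cO(h^2),\qquad h_+=h-h^3b(w)+\cO(h^4).
\end{gather*}
Let $\sigma=(\sigma_1,\sigma_2)$ be independent first integrals of $F$, and define $P$ by $\sigma(w_+)=\sigma(w)+h^2P(w)+\cO(h^3)$. Suppose that each level set with small $\sigma$ contains a periodic orbit $\Gamma_\sigma$ of $F$, depending smoothly on $\sigma$. Suppose that its two non-trivial multipliers are $e^{\pm2\pi i\nu(\sigma)}$, where $\nu$ is real and $j\nu(0)\notin\mathbb Z$ for $j=1,2,3$. If $\langle P\rangle=0$ and $\langle b\rangle>0$ on $\Gamma_0$, then the map has an orbit such that $h_t\sim(2\langle b\rangle t)^{-1/2}$ and the limit set of $w_t$ is $\Gamma_0$.
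\end{Lem}

\begin{proof}
By Floquet's theorem, there are smooth coordinates $\theta\in\mathbb R/2\pi\mathbb Z$, $\sigma$, $\zeta\in\mathbb C$ near $\Gamma_0$ in which $\Gamma_\sigma$ is given by $\zeta=0$ and
\begin{gather*}
\dot\theta=\varpi(\sigma)+\cO(|\zeta|),\qquad\dot\zeta=i\varpi(\sigma)\nu(\sigma)\zeta+\cO(|\zeta|^2),\qquad\varpi>0.
\end{gather*}
Remove the terms linear in $\zeta,\bar\zeta$ from the first equation, and then the quadratic terms from the second one. The divisors in the homological equations are $n\pm\nu$ and $n-3\nu$, $n\in\mathbb Z$, and they are bounded away from zero. The remainders become $\cO(|\zeta|^2)$ and $\cO(|\zeta|^3)$.

Let $\rho\in(2/3,1)$, and consider the region $|\sigma|+|\zeta|\leq Ch^\rho$. There, $h|\zeta|^3$ and $h^2(|\sigma|+|\zeta|)^2$ are $\cO(h^3)$. The map differs from the time-$h$ shift along $F$ by $h^2$ times a smooth function. Therefore
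\begin{align*}
\theta_+&=\theta+h\varpi+\cO(h^2),\\
\sigma_+&=\sigma+h^2P_1+\cO(h^3),\\
\zeta_+&=e^{ih\varpi\nu}\zeta+h^2P_2+\cO(h^3),
\end{align*}
where $P_1,P_2$ are smooth in $(\theta,\sigma)$ and affine in $\zeta,\bar\zeta$. Put $\mathcal D=\varpi\big(\partial_\theta+i\nu(\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta})\big)$. Let $\bar P(\sigma)$ be the $\theta$-average of $P_1$ at $\zeta=0$, and let $\chi(\sigma)$ be the $\theta$-average of the coefficient of $\zeta$ in $P_2$. The equations
\begin{gather*}
\mathcal Dg_1=P_1-\bar P,\qquad(\mathcal D-i\varpi\nu)g_2=P_2-\chi\zeta,\qquad\varpi(0)\,\partial_\theta g_0=b|_{\Gamma_0}-\langle b\rangle
\end{gather*}
have smooth solutions, with $g_1,g_2$ affine in $\zeta,\bar\zeta$ and $g_0=g_0(\theta)$. Indeed, the divisors are $n\neq0$, $n\pm\nu$ and $n-2\nu$. Introduce the new variables
\begin{gather*}
\tilde\sigma=\sigma-hg_1,\qquad\tilde\zeta=\zeta-hg_2,\qquad\tilde h=h+h^2g_0.
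\end{gather*}
Since $\bar P(0)=0$, they satisfy
\begin{align*}
\tilde\sigma_+&=\tilde\sigma+\tilde h^2\bar P'(0)\tilde\sigma+\cO(h^3),\\
\tilde\zeta_+&=e^{ih\varpi\nu}\tilde\zeta+\tilde h^2\chi(0)\tilde\zeta+\cO(h^3),\\
\tilde h_+&=\tilde h-\tilde h^3\big(\langle b\rangle+\cO(h^\rho)\big).
\end{align*}

For bounded $u=\tilde h^{-\rho}(\tilde\sigma,\tilde\zeta)\in\mathbb R^4$ this gives
\begin{gather*}
u_+=\mathcal R(I+\tilde h^2N)u+\cO(h^{3-\rho}),\qquad N=\operatorname{diag}\big(\bar P'(0),\Re\chi(0),\Re\chi(0)\big)+\rho\langle b\rangle I,
\end{gather*}
where $\mathcal R$ is a rotation of the $\zeta$-plane through an angle $\cO(h)$. Choose $\rho$ so that $N$ has no eigenvalues on the imaginary axis. Split $u=(u^{\rm u},u^{\rm s})$ into the unstable and stable components. There are Euclidean norms, invariant under $\mathcal R$, in which $I+\tilde h^2N$ expands the first component by a factor at least $1+c\tilde h^2$ and contracts the second one by a factor at most $1-c\tilde h^2$. Since $3-\rho>2$, the following holds in the box $|u^{\rm u}|\leq1$, $|u^{\rm s}|\leq1$ for small $h>0$:
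\begin{gather*}
|u^{\rm s}_+|\leq1,\qquad\text{and}\qquad|u^{\rm u}_+|>1\ \text{ if }\ |u^{\rm u}|=1.
\end{gather*}

It remains to find an orbit that stays in the box. We use a discrete form of Wa\.zewski's principle (see~\cite{Hartman}). If there is no unstable component, the box is invariant. Otherwise, fix $\theta_0$, a small $\tilde h_0>0$ and $u^{\rm s}_0=0$. Modify the map by retracting $u^{\rm u}$ radially onto the unit ball after each step. For each $t$, the modified map $u^{\rm u}_0\mapsto u^{\rm u}_t$ is continuous on the ball and sends the sphere into itself. On the sphere it is homotopic to the identity, because each step moves $u$ by $\cO(h)$. Hence it takes the value $0$. The corresponding modified orbit has not met the sphere, since otherwise it would have remained there. So it is a true orbit that stays in the box for $t$ steps. By compactness, some true orbit stays in the box forever.

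Along this orbit $\tilde h_t^{-2}\sim2\langle b\rangle t$ and $(\sigma_t,\zeta_t)\to0$. The increments of $\theta_t$ are eventually positive, tend to zero and have an infinite sum. Thus the limit set is $\Gamma_0$.
\end{proof}

Let $x^*=(1,1,4)/6$ and $y^*=(1,1,1)/3$. Consider the family of $3\times3$ games
\begin{gather}\label{game}
\begin{gathered}
A_\omega=\sqrt6\,\big(e_1f_1^\top+\omega\,e_2f_2^\top\big),\\
e_1=f_1=\frac{(1,-1,0)}{\sqrt2},\qquad e_2=\frac{(-2,-2,1)}3,\qquad f_2=\frac{(1,1,-2)}{\sqrt6},
\end{gathered}
\end{gather}
where $\omega>0$. The kernels of $A_\omega$ and $A_\omega^\top$ are spanned by $y^*$ and $x^*$, so $(x^*,y^*)$ is the unique equilibrium. In the notation of section~\ref{s3},
\begin{gather*}
\Omega=\operatorname{diag}(1,\omega),\qquad\ell=(0,1/\sqrt2),\qquad\ell'=0.
\end{gather*}

\begin{Lem}\label{L6}
For every small $\eps>0$ there is $\omega=\sqrt{11/3}+\cO(\eps)$ such that system \eqref{RM} for $A_\omega$ has a solution with the following properties. All its steps are free, $\lambda_t\sim C\sqrt t$ with $C>0$, and $\varkappa_t$ has a limit $1+\cO(\eps)$. The limit set of $Z_t$ is a closed curve on which
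\begin{gather}\label{curve}
X_1^2+Y_1^2=\eps^2+\cO(\eps^3),\qquad|X_2|+|Y_2|=\cO(\eps^2).
\end{gather}
The constants in the $\cO$-terms are absolute.
\end{Lem}

\begin{proof}
Let $(\varkappa,\omega)$ be close to $(1,\sqrt{11/3})$. We begin with the usual construction of Lyapunov's family of periodic orbits (see~\cite{SM}). After the substitution $Z=\eps\hat Z$, system \eqref{lim} and its integral $E/\eps^2$ depend smoothly on $(\eps,\varkappa,\omega)$ up to $\eps=0$. For $\eps=0$ the system is linear, with the frequencies $\sqrt\varkappa$ and $\omega\sqrt\varkappa$. On the level $E/\eps^2=1/2$ it has the periodic solution
\begin{gather*}
\hat X_1=\cos\sqrt\varkappa\,\tau,\qquad\hat Y_1=-\sqrt\varkappa\sin\sqrt\varkappa\,\tau,\qquad\hat X_2=\hat Y_2=0,
\end{gather*}
with the non-trivial multipliers $e^{\pm2\pi i\omega}\neq1$. The implicit function theorem, applied to the return map on this level, continues it to a smooth family $\Gamma(\eps,\varkappa,\omega)$. On these orbits $X_2,Y_2=\cO(\eps^2)$. The non-trivial multipliers remain non-real, and their product is $1$ because the flow preserves volume. So they are $e^{\pm2\pi i\nu}$ with real $\nu=\omega+\cO(\eps)$, and $j\nu\notin\mathbb Z$ for $j=1,2,3$.

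We apply Lemma~\ref{L5} to the free step, with $w=(Z,\varkappa)$ and with the first integrals $\varkappa$ and $E$. From \eqref{free} and $E=h\cH-hv/2$ we get
\begin{align*}
\Delta h&=-h^3b+\cO(h^4),\\
\Delta\varkappa&=h^2\varkappa(b-\varkappa b')+\cO(h^3),\\
\Delta E&=h^2\big(W-Eb-\dot v/2\big)+\cO(h^3).
\end{align*}
Clearly $\langle b\rangle>0$ and $\langle\dot v\rangle=0$. So it is enough to find an orbit of the family on which both functions
\begin{gather*}
\Phi_1=\eps^{-2}\langle b-\varkappa b'\rangle,\qquad\Phi_2=\eps^{-4}\langle W-Eb\rangle
\end{gather*}
vanish. On $\Gamma(\eps,\varkappa,\omega)$ the quantities $b$, $b'$, $1-\phi$ and $1-\psi$ are $\cO(\eps^2)$, since $\ell_1=0$ and $\ell'=0$. Hence $\Phi_1$ and $\Phi_2$ are smooth up to $\eps=0$. Both $\langle b\rangle$ and $\langle b'\rangle$ equal $\varkappa\eps^2/4+\cO(\eps^3)$, so
\begin{gather*}
\Phi_1(0,\varkappa,\omega)=\varkappa(1-\varkappa)/4.
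\end{gather*}

Now let $\varkappa=1$. To leading order, $X_1=\eps\cos\tau$ and $Y_1=-\eps\sin\tau$, and the second mode satisfies
\begin{gather*}
\dot X_2=\omega Y_2+\ell_2X_1Y_1,\qquad\dot Y_2=-\omega X_2.
\end{gather*}
Thus $\ddot X_2+\omega^2X_2=-\ell_2\eps^2\cos2\tau$. The periodic solution is $X_2=\ell_2\eps^2\cos2\tau/(4-\omega^2)$. Up to $\cO(\eps^3)$, we therefore have
\begin{align*}
1-\phi&=-\eps^2\Big(\frac{\ell_2^2\cos2\tau}{4-\omega^2}+\frac{\cos^2\tau}2\Big), & b&=\frac{\eps^2\sin^2\tau}2,\\
1-\psi&=-\frac{\eps^2\sin^2\tau}2, & b'&=\frac{\eps^2\cos^2\tau}2.
\end{align*}
Using $\langle\cos2\tau\sin^2\tau\rangle=-1/4$, $\langle\cos^2\tau\sin^2\tau\rangle=1/8$, $E=\eps^2/2$ and $\ell_2^2=1/2$, we obtain
\begin{gather*}
\Phi_2(0,1,\omega)=\frac{\ell_2^2}{8(4-\omega^2)}-\frac1{32}-\frac1{32}-\frac18=\frac1{16}\Big(\frac1{4-\omega^2}-3\Big).
\end{gather*}
At $\eps=0$, $\varkappa=1$, $\omega^2=11/3$ both functions vanish. Their Jacobian matrix with respect to $(\varkappa,\omega)$ is triangular with a non-zero diagonal. Hence $\Phi_1=\Phi_2=0$ for some $\varkappa=1+\cO(\eps)$ and $\omega=\sqrt{11/3}+\cO(\eps)$.

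Lemma~\ref{L5} now gives an orbit of the free step with the stated asymptotics. Its strategies stay near $(x^*,y^*)$, and $\lambda_t,\mu_t\to\infty$. So all components of $R_t$ and $S_t$ tend to $+\infty$. After finitely many steps are dropped, this orbit is a solution of \eqref{RM} without truncation.
\end{proof}

\section{Applications}\label{s6}

\begin{Th}\label{Th1}
Let a $2\times2$ game have a unique equilibrium $(x^*,y^*)$, and let this equilibrium be completely mixed. Put
\begin{gather*}
L=(x_1^*-x_2^*)^2+(y_1^*-y_2^*)^2,\qquad D=A_{11}-A_{12}-A_{21}+A_{22}.
\end{gather*}
Suppose that a solution of \eqref{RM} satisfies, at some time $t_0$,
\begin{gather}\label{cond}
(x_{t_0},y_{t_0})\neq(x^*,y^*),\qquad|R_{t_0}||S_{t_0}|>D^2|x^*|^3|y^*|^3/3.
\end{gather}
Then, as $t\to\infty$,
\begin{gather*}
|x_t-x^*|+|y_t-y^*|\asymp t^{-\frac{3+2L}{14+4L}}.
\end{gather*}
If $L>0$, then for every $k\geq0$, as $T\to\infty$,
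\begin{gather*}
\gap(\bar x_T,\bar y_T)\asymp T^{-\frac{5+2L}{7+2L}}.
\end{gather*}
\end{Th}

\begin{proof}
After the value is subtracted, $A=D\,(x_2^*,-x_1^*)^\top(y_2^*,-y_1^*)$. By \eqref{SVD}, $\omega=|D||x^*|^2|y^*|^2$. Thus \eqref{cond} is the hypothesis of Lemma~\ref{L4} at time $t_0$. That lemma and \eqref{gap} give the first statement. By Lemma~\ref{L3}, we can apply Lemma~\ref{L2} with $\eps=0$ and $\gamma=2/(7+2L)$. If $L>0$, then $(\ell,\ell')\neq0$, and so $|\xi(\bar x_T)|+|\eta(\bar y_T)|\asymp T^{\gamma-1}$. The second statement follows from \eqref{gap}.
\end{proof}

\begin{Rem}\rm
Since $0<L<2$, the exponent of the gap lies in $(5/7,9/11)$. Condition \eqref{cond} excludes only solutions that behave better. Indeed, suppose that $R_t$ and $S_t$ are non-zero from some time on and that \eqref{cond} never holds. Then either the solution comes to rest at the equilibrium, or $|R_t||S_t|$ is bounded. In both cases $z_t$ and $z'_t$ are bounded. By Lemma~\ref{L3}, \eqref{dz} and summation by parts, the gap is then $\cO(1/T)$.
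\end{Rem}

{\bf Example 1.} The game considered in~\cite{FKS} is
\begin{gather*}
A=\begin{pmatrix}5&-1\\0&1\end{pmatrix},\qquad x^*=(1/7,6/7),\qquad y^*=(2/7,5/7).
\end{gather*}
Here $D=7$ and $L=34/49$. From the standard start, \eqref{RM} gives $R_1=(3/4,0)$, $S_1=(0,3)$, $R_2=(3/4,2)$ and $S_2=(0,3)$. Thus $|R_2||S_2|>6$. The right-hand side of the inequality in \eqref{cond} is $1073^{3/2}/7203<5$. By Theorem~\ref{Th1}, the gap has the exact order $T^{-313/411}$, and the iterates converge at the rate $t^{-215/822}$. The exponent $313/411=0.761\ldots$ is close to the value $0.74$, which was obtained in~\cite{FKS} by fitting a finite run.

\begin{Th}\label{Th2}
There is a $5\times4$ game with a unique equilibrium in which the solution of \eqref{RM} with the standard start has the following properties.
\begin{itemize}
\item For every $k\geq0$, $\gap(\bar x_T,\bar y_T)\asymp T^{-1/2}$ as $T\to\infty$.
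\item The limit set of $(x_t,y_t)$ is a closed curve that does not contain the equilibrium. In particular, $\liminf\gap(x_t,y_t)>0$.
\end{itemize}
The same properties hold in a $3\times3$ game of the form \eqref{game} for suitable positive initial regrets.
\end{Th}

\begin{proof}
Fix a small $\eps$, and take the game $A=A_\omega$ and the solution from Lemma~\ref{L6}. The second property follows from \eqref{curve} and \eqref{gap}. Apply Lemma~\ref{L2} with $\gamma=1/2$. Its right-hand sides are bounded, so the gap is $\cO(T^{-1/2})$. Since $\ell_1=\ell'_1=0$, their first components form the vector
\begin{gather*}
(X_{T,1},Y_{T,1})+\cO(\eps^2)+o(1),
\end{gather*}
where $\cO(\eps^2)$ is uniform in $k$. By \eqref{curve}, the length of this vector is at least $\eps/2$ for large $T$. This gives the lower bound for all $k$ and proves the statement on the $3\times3$ game.

It remains to reach this solution from the standard start. We do so by adding two rows and one column that are used only in the first two steps. Shift the time so that $\lambda:=\lambda_1\geq1/\eps$, and so that $Z_t=\cO(\eps)$ and $\varkappa_t=1+\cO(\eps)$ for all $t\geq1$. Then
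\begin{gather*}
R_2=\lambda\big((1,1,4)/3+\cO(\eps)\big),\qquad S_1=\lambda\big(\one+\cO(\eps)\big).
\end{gather*}
Define
\begin{align*}
R'&=R_2-Ay_1-\tfrac\lambda6\one=\lambda\big((1,1,7)/6+\cO(\eps)\big),\\
N&=|R'|_1+1=\lambda\big(3/2+\cO(\eps)\big),\\
U&=S_1\cdot y_1-\tfrac\lambda6=\lambda\big(5/6+\cO(\eps)\big),\\
B&=N(S_1-U\one)+A^\top R'=\lambda^2\big(\one/4+\cO(\eps)\big).
\end{align*}
The first three columns of the new matrix $\hat A$ consist of $A$, followed by two rows equal to $-B^\top$. Its fourth column is determined by the condition
\begin{gather}\label{col}
\hat A\hat y_0=(R',1,-N)+\Big(U-\frac{|R'|^2+1}N\Big)\one,
\end{gather}
where $\hat y_0$ is uniform. Hats denote the solution for $\hat A$ with the standard start.

The components of $(R',1,-N)$ have zero sum, so this vector is $\hat r_0$. Hence
\begin{gather*}
\hat R_1=(R',1,0),\qquad\hat x_1=\hat R_1/N,\qquad\hat x_1^\top\hat A\hat y_0=U.
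\end{gather*}
By the definition of $B$, the first three components of $\hat A^\top\hat x_1$ form the vector $U\one-S_1$. So the first three components of $\hat s_0$ form $S_1$. The components of $\hat s_0$ have zero sum, and therefore the fourth one is negative. Thus $\hat S_1=(S_1,0)$ and $\hat y_1=(y_1,0)$. Next,
\begin{gather*}
\hat x_1^\top\hat A\hat y_1=U-S_1\cdot y_1=-\lambda/6.
\end{gather*}
The first three components of $\hat R_1+\hat r_1$ form the vector $R'+Ay_1+\lambda\one/6=R_2$. The last two are at most $1-B\cdot y_1+\lambda/6<0$. Thus $\hat R_2=(R_2,0,0)$.

We have $(|R'|^2+1)/N=\lambda(17/18+\cO(\eps))$. By \eqref{col}, the first three components of $\hat A\hat y_0$ are at least $\lambda(1/18-\cO(\eps))$. So for small $\eps$ the first three entries of the fourth column exceed $\max|A_{ij}|$, and so do all components of $B$. Consequently, the added actions are strictly worse than the original ones against any strategy supported on the original actions. Their regrets therefore remain zero, and
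\begin{gather*}
\hat R_t=(R_t,0,0),\qquad\hat S_t=(S_t,0),\qquad t\geq2.
\end{gather*}
For the same reason, $(x^*,y^*)$ extended by zeros is an equilibrium of $\hat A$, and every equilibrium is supported on the original actions. So the equilibrium is unique. Also, the gaps in $\hat A$ and in $A$ coincide for strategies supported on the original actions. The step $t=1$ changes the averages by $\cO(1/T)$. Hence both properties carry over to $\hat A$.
\end{proof}

\section{Conclusion}

Together with the upper bound of~\cite{TBJB,BMS}, Theorem~\ref{Th2} shows that the worst-case rate of CFR$^+$ is exactly $T^{-1/2}$. This holds already for one fixed matrix game, and no choice of polynomial weights changes it. In $2\times2$ games with a completely mixed equilibrium, the averaged drift of the corrected energy is negative. This gives convergence of the iterates and a better rate for the averages, although in general not $1/T$. With three actions, the interaction of two oscillatory modes can stop the decay and produce a limit cycle.

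It has not been proved that the cycle of section~\ref{s5} is attracting, or that the rate $T^{-1/2}$ persists on an open set of games. Predictive and discounted variants of the algorithm have not been considered.

\end{document}
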